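\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Ptolemy spaces with many inversions:\\
a short way to the boundary of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
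\maketitle

\begin{abstract}
Buyalo and Schroeder characterized the boundaries at infinity of real and
complex hyperbolic spaces among compact Ptolemy spaces by the presence of
a circle and of many space inversions. We give a short proof of their
theorem, which treats all rank one symmetric spaces of noncompact type
at once. The center and the radius of an inversion serve as upper
half-space coordinates on the required symmetric space.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

M\"obius geometry studies metric spaces through their cross-ratios.
Its basic example is $\wh\R^n=\R^n\cup\infty$, the boundary at infinity
of the real hyperbolic space $\hyp^{n+1}$. The hyperbolic space can be read off
from its boundary: the central symmetry at the point $(x,r)$ of the
upper half-space acts on $\wh\R^n$ as the fixed point free involution
$$y\mapsto x-r^2\,\frac{y-x}{|y-x|^2}.$$
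Space inversions are the analogs of these involutions in an arbitrary
Ptolemy space $X$; the definitions are recalled in
Section~\ref{sect:moebius}. Buyalo and Schroeder \cite{BS1} introduced
two conditions on $X$.

\medskip\noindent
(E) Existence: $X$ contains a Ptolemy circle.

\smallskip\noindent
(I) Inversion: whenever $S$ is a metric sphere between two distinct
points $\om$, $\om'$, exactly one space inversion has the data
$\om$, $\om'$, $S$.

\medskip
Our aim is a short proof of their main result \cite[Theorem~1.2]{BS1}.

\begin{thm}\label{thm:main}
Suppose that a compact Ptolemy space $X$ satisfies (E) and (I).
Then there are integers $0\le p<n$ such that $X$ is homeomorphic to $S^n$,
and each punctured space $X_\om=X\sm\om$ carries a fibration $\pi_\om$
with fibers homeomorphic to $\R^p$. Every M\"obius automorphism $g$,
in particular every space inversion, takes the fibers of $\pi_\om$ to those of
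$\pi_{g(\om)}$, and $p$ is a M\"obius invariant of $X$.

If $p=0$, then $X$ is M\"obius equivalent to $\wh\R^n=\di\hyp^{n+1}$.
If $p=1$, then $n=2k-1$ with $k\ge2$, and $X$ is M\"obius equivalent to
$\di\C\hyp^k$ with its canonical M\"obius structure.
\end{thm}

The argument does not distinguish between the values of $p$. It gives the following
stronger statement, which was conjectured in \cite{BS1} and first proved in
\cite{BS2}.

\begin{thm}\label{thm:rank_one}
Every compact Ptolemy space satisfying (E) and (I) is M\"obius equivalent to
$\di Y$, with its canonical M\"obius structure, for some rank one symmetric
space $Y$ of noncompact type.
\end{thm}

The proofs in \cite{BS1} and \cite{BS2} begin with a long study of Busemann
functions on $X_\om$, which produces the fibration and a nilpotent Lie group
of shifts. After that, \cite{BS1} reconstructs the Heisenberg group and its
metric for $p=1$. In \cite{BS2} it is observed that one may finish with the
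Tits classification of 2-transitive actions, see \cite{Kr}, and a second route
is carried out in full: M\"obius maps between circles are extended to $X$, and
a distance defined by cross-ratios on the set of all inversions is shown to be
Riemannian and symmetric. Later, Freeman and Le~Donne \cite{FL} used Lie group
methods to characterize these boundaries and their snowflakes by two-point
M\"obius homogeneity. Related results are the classification of hyperbolic
locally compact groups acting transitively on their boundary \cite{CCMT} and the rigidity of
invariant metrics on $\di Y$ \cite{PS}.

We use none of these results, and we proceed in the opposite order to
\cite{BS1,BS2}. The M\"obius group $G$ of $X$ is shown to be a Lie group
at the outset (Section~\ref{sect:inversions}). The centralizer $K$ of an
inversion is compact, so the set $Y=G/K$ of inversions is a Riemannian symmetric space. The key
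observation is that $K$ is transitive on $X$. It identifies $Y$ with the
half-space $X_\om\times(0,\infty)$, in which the vertical lines are
geodesics approaching one another, and this forces rank one
(Section~\ref{sect:filling}). The metric of $X_\om$ is then recovered
from $Y$ by the triangle inequality, and the fibration comes last
(Section~\ref{sect:boundary}).

Besides textbook facts on Lie groups and symmetric spaces, the only tool is the
Gleason--Yamabe theorem. It is already behind the proof in
\cite[Section~7.1]{BS1}, through Siebert's theorem on contractible groups
\cite{Si}. The idea of taking the inversions as the points of $Y$ is due to
\cite{BS2}. The constructions in Lemma~\ref{lem:transitive} come from
\cite[Section~4]{BS1}, and the use of (E) to fix the scale appears in
\cite{BS2,PS}. Lemma~\ref{lem:compactness} is standard, and so is the removal of a
compact normal subgroup by a contraction, cf.~\cite{Si}.

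\tableofcontents

\section{M\"obius structures and Ptolemy spaces}
\label{sect:moebius}

\subsection{Metrics, circles and inversions}

We follow the terminology of \cite{BS1}. A metric $d$ on $X$ may have one
{\em infinitely remote} point, whose distance to all other points is $\infty$.
Two metrics are {\em M\"obius equivalent} if they give the same cross-ratio
$$\frac{d(x,y)\,d(z,u)}{d(x,z)\,d(y,u)}$$
to each quadruple of distinct points; infinite factors cancel. A {\em M\"obius
structure} is an equivalence class of metrics, and {\em M\"obius maps} are
injections preserving cross-ratios. Putting $u=\om$, we see that equivalent metrics
with the same remote point $\om$ are proportional. We regard
$X_\om$ as a metric space with such a metric and write $|xy|$ for its distance.
The topology of $X$ is the metric one on $X_\om$, with complements of bounded sets as
neighborhoods of $\om$. It depends only on the M\"obius structure.

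The space is {\em Ptolemy} if
\begin{equation}\label{eq:ptolemy}
d(x,z)d(y,u)\le d(x,y)d(z,u)+d(x,u)d(y,z)
\end{equation}
for all quadruples. In this case, for each point $z$ that is not remote,
$$d_z(x,y)=\frac{d(x,y)}{d(x,z)d(y,z)}$$
is a metric of the structure with remote point $z$. If $\om$ is remote for $d$,
then $d_z(x,\om)=1/d(x,z)$. A {\em Ptolemy circle} is a topological circle
on which (\ref{eq:ptolemy}) is an equality whenever $x,z$ separate $y,u$.
Removing $\om$ from the Ptolemy circles through $\om$ gives exactly the subsets of $X_\om$
isometric to $\R$, the {\em Ptolemy lines}.

A {\em metric sphere between} $\om$ and $\om'$ is a nonempty set
$S=\{y\in X_\om:|\om'y|=r\}$, $r>0$. By the formula for $d_z$, this notion is
symmetric in $\om$, $\om'$. A {\em space inversion} with the data $\om$, $\om'$, $S$
is a M\"obius involution of $X$ that has no fixed point, interchanges
$\om$ and $\om'$, and leaves invariant $S$ and each Ptolemy circle through
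$\om$, $\om'$. We call it simply an {\em inversion}.

\subsection{The M\"obius group}

From now on, $X$ is a compact Ptolemy space satisfying (E) and (I).
We fix $\om\in X$, a metric $d(x,y)=|xy|$ of the structure with remote point $\om$,
and $o\in X_\om$. Put
$$s(x,y)=\frac{|xy|}{(1+|ox|)(1+|oy|)},\qquad s(x,\om)=\frac{1}{1+|ox|}.$$
Adding the triangle inequality for $x,y,z$ to the Ptolemy inequality for $x,y,z,o$
gives the triangle inequality for $s$ on $X_\om$; for triples containing $\om$ it is immediate.
Thus $s\le1$ is a metric of the structure. Let $G$ be the group of M\"obius
automorphisms of $X$, with the topology of uniform convergence with respect to $s$.
For $g\in G$ and arbitrary $x,y,z,u\in X$ we have
\begin{equation}\label{eq:moebius}
s(gx,gy)\,s(gz,gu)\,s(x,z)\,s(y,u)=s(x,y)\,s(z,u)\,s(gx,gz)\,s(gy,gu).
\end{equation}

\begin{lem}\label{lem:compactness}
Let $g_i\in G$, and let $a_1,a_2,a_3\in X$ be points such that the distances
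$s(g_ia_j,g_ia_k)$, $j\ne k$, are bounded away from zero. Then a subsequence of
$g_i$ converges in $G$. The group $G$ is locally compact and second countable.
\end{lem}

\begin{proof}
Let $\ep>0$ be a lower bound for these distances and for $s(a_j,a_k)$, $j\neq k$.
A point is closer than $\ep/2$ to at most one $a_j$. Hence, given $x,y$, there are
$j\ne k$ with $s(x,a_j),\,s(y,a_k)\ge\ep/2$. Now (\ref{eq:moebius}) with
$z=a_j$, $u=a_k$ gives $s(g_ix,g_iy)\le4\ep^{-3}s(x,y)$. By symmetry, the same bound holds
for $g_i^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence $g_i$ and $g_i^{-1}$
converge uniformly to mutually inverse maps, which preserve cross-ratios.

The hypothesis holds for every sequence in a small neighborhood of $\id$, so $G$ is locally
compact. It is second countable as a subgroup of the homeomorphism group of
a compact metric space.
\end{proof}

\section{Ptolemy spaces with many space inversions}
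\label{sect:inversions}

\subsection{Centers and radii}

Any two points of $X$ are interchanged by an inversion. So $G$ is transitive on $X$,
and by (E) the space $X_\om$ contains a Ptolemy line. Let $P\subset G$ be the stabilizer of
$\om$. Each $g\in P$ is a {\em homothety} of $X_\om$, that is, it multiplies all distances
by a coefficient $\la(g)>0$.

If the sphere of radius $r$ about $x\in X_\om$ is nonempty, we denote by
$\phi_{x,r}$ the inversion given by $\om$, $x$ and this sphere. The pullback of $d$ under
$\phi_{x,r}$ has remote point $x$, hence is a multiple of $d_x$. Therefore the product
$|xy|\cdot|x\,\phi_{x,r}(y)|$ does not depend on $y$. Taking $y$ on the sphere, we get
\begin{equation}\label{eq:radius}
|xy|\cdot|x\,\phi_{x,r}(y)|=r^2\qquad\text{for all }y\in X_\om\sm x.
\end{equation}
In particular, $\phi_{x,r}$ determines its {\em center} $x=\phi_{x,r}(\om)$ and its
{\em radius} $r$. By uniqueness in (I), conjugating an inversion by $g\in G$ amounts to
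applying $g$ to its data. Thus
\begin{equation}\label{eq:conjugation}
g\,\phi_{x,r}\,g^{-1}=\phi_{gx,\la(g)r}\qquad\text{for }g\in P.
\end{equation}

\begin{lem}\label{lem:transitive}
The inversion $\phi_{x,r}$ is defined for all $(x,r)\in X_\om\times(0,\infty)$,
and the action $g(x,r)=(gx,\la(g)r)$ of $P$ on this set is transitive.
Consequently, $G$ is transitive on ordered pairs of distinct points, $X$ is
connected, and all inversions are conjugate in $G$.
\end{lem}

\begin{proof}
Let $x\in X_\om$. All spheres of large radius about $x$ meet a fixed Ptolemy line, so
$\phi_{x,r}$ exists for large $r$. By (\ref{eq:radius}), $\phi_{x,r}\phi_{x,r'}$ is a
homothety fixing $x$ with coefficient $(r/r')^2$. So homotheties fixing $x$ realize
every coefficient, and all spheres about $x$ are nonempty.

Given $y\in X_\om\sm x$, let $h_i$ fix $x$ with coefficient $i$, and let $h_i'$ fix $y$
with coefficient $1/i$. Then $g_i=h_i'h_i$ are isometries of $X_\om$, and $g_ix\to y$.
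Lemma~\ref{lem:compactness}, applied to the triple $\om,x,y$, gives $g\in P$ with
$gx=y$. This proves that $P$ is transitive on $X_\om\times(0,\infty)$.
As $G$ is transitive on $X$, it is transitive on pairs and on the data of inversions.
In particular, any two points lie on a Ptolemy circle, so $X$ is connected.
\end{proof}

\subsection{The Lie group structure}

We use the Gleason--Yamabe theorem in the following form, see
\cite[Section~4.6]{MZ} or \cite[Section~1.1]{Tao}: {\em a locally compact Hausdorff group
has an open subgroup $G'$ containing a compact normal subgroup $C$ of $G'$ such that
$G'/C$ is a Lie group.}

\begin{pro}\label{pro:lie}
$G$ is a Lie group.
\end{pro}

\begin{proof}
It suffices to show that $C$ is trivial. Let $c\in C$ and $x\in X_\om$.
The open subgroup $G'$ has countably many cosets, whereas the homotheties fixing $x$
have uncountably many coefficients. Two of them with different coefficients lie in one coset,
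so $G'$ contains a homothety $h$ with $hx=x$ and $\la(h)<1$.

Suppose $cx\ne x$. For every $y\in X_\om$ we have $ch^iy\to cx\neq x$, and hence
$h^{-i}ch^iy\to\om$. But the maps $h^{-i}ch^i$ lie in the compact group $C$, so a
subsequence converges to a bijection of $X$. This is a contradiction. Thus $c$
fixes every point of $X_\om$, and $c=\id$.
\end{proof}

\section{The symmetric space of inversions}
\label{sect:filling}

Let $Y$ be the set of all inversions of $X$, with $G$ acting by conjugation.
Put $\phi=\phi_{o,1}$, and let $K$ be the centralizer of $\phi$ in $G$.
By Lemma~\ref{lem:transitive}, $Y=G/K$, and we give $Y$ the manifold structure of this quotient.
Let $\fg$, $\fk$, $\fp$ be the Lie algebras of $G$, $K$, $P$. Then $\fk$ is the
fixed space of the involution $\theta=\Ad\phi$, so
\begin{equation}\label{eq:theta}
\xi+\theta\xi\in\fk\qquad\text{for all }\xi\in\fg.
\end{equation}

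\subsection{Half-space coordinates}

Recall that a locally compact Hausdorff space with a continuous transitive action of a
second countable locally compact group is homeomorphic, via the orbit map, to the quotient
by a stabilizer \cite[Ch.~II, Theorem~3.2]{Hel}. In particular, $X=G/P$ is a manifold
on which $G$ acts smoothly.

\begin{lem}\label{lem:centralizer}
The group $K$ is compact and acts transitively on $X$.
\end{lem}

\begin{proof}
Since $\phi$ has no fixed point, $m=\min_{x\in X}s(x,\phi x)$ is positive.
For $g\in K$, formula (\ref{eq:moebius}) with $z=\phi x$, $u=\phi y$ gives
$$s(gx,gy)\ge m^2\,s(x,y)\,s(\phi x,\phi y).$$
So the closed subgroup $K$ is compact by Lemma~\ref{lem:compactness}.

The stabilizer $\phi P\phi$ of $o$ has Lie algebra $\theta\fp$. Its orbit through $\om$
is the open set $X\sm o$. An orbit map has constant rank, so by Sard's theorem this
one is a submersion, that is, $\fg=\theta\fp+\fp$. By (\ref{eq:theta}),
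$\theta\fp\subset\fk+\fp$, whence $\fg=\fk+\fp$. Therefore the orbit $K\om$ is open.
It is also compact, and $X$ is connected, so $K\om=X$.
\end{proof}

\begin{pro}\label{pro:halfspace}
The map $(x,r)\mapsto\phi_{x,r}$ is a homeomorphism of $X_\om\times(0,\infty)$ onto $Y$.
The space $Y$ is contractible.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:centralizer}, $G=KP=PK$, so $P$ is transitive on $Y$.
The map is injective, and it is $P$-equivariant by (\ref{eq:conjugation}). Hence it is
bijective. It is a homeomorphism because both spaces are homeomorphic to $P/(P\cap K)$
via the orbit maps.

The inclusion $Y\to G$, $gK\mapsto g\phi g^{-1}$, is continuous. So the homotheties
$\phi_{o,t}\phi$, $0<t\le1$, depend continuously on $t$. They fix $o$ and have
coefficients $t^2$. Thus they contract $X_\om$ to $o$.
\end{proof}

\subsection{Axes and rank}

As $K$ is compact, $Y$ admits a $G$-invariant Riemannian metric. We fix one and
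denote its distance by $\rho$. The element $\phi$ fixes the point $\phi\in Y$, and by
(\ref{eq:theta}) it acts as $-\id$ on the tangent space $\fg/\fk$. By homogeneity,
{\em $Y$ is a Riemannian symmetric space, and each inversion $\psi$ acts on $Y$
as the central symmetry at the point $\psi$.}

We need two classical facts, see \cite[Ch.~V, Sections~3, 4, 6, and Ch.~X]{Hel}.
\begin{itemize}
\item[(S1)] A simply connected symmetric space is the product of a compact
symmetric space and a symmetric Hadamard manifold.
\item[(S2)] In a symmetric Hadamard manifold of dimension at least two, either
every geodesic lies in a totally geodesic flat plane, or the manifold has rank one
and noncompact type. In the latter case it is, up to scale, a hyperbolic space
$\K\hyp^k$, $k\ge2$, over the reals, complex numbers, quaternions or (for $k=2$) octonions,
and its curvature is negatively pinched.
\end{itemize}
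A contractible closed manifold is a point. So by (S1) and
Proposition~\ref{pro:halfspace}, $Y$ is a Hadamard manifold.

For distinct $a,a'\in X$, choose a metric of the structure with remote point $a'$.
Let $\ga_{aa'}(t)$, $t\in\R$, be the inversion given by $a$, $a'$ and the sphere of radius
$e^t$ about $a$. We call the curve $\ga_{aa'}$ in $Y$ an {\em axis}. A different choice of
the metric translates the parameter, and interchanging $a$ with $a'$ reverses it. The group $G$
permutes the axes transitively. The axes
$$\ga_{x\om}(t)=\phi_{x,e^t},\qquad x\in X_\om,$$
are called {\em vertical}. By Proposition~\ref{pro:halfspace} they form a partition of $Y$.

\begin{lem}\label{lem:axes}
All axes are geodesics of the same constant speed. For $x,y\in X_\om$ we have
$\rho(\phi_{x,r},\phi_{y,r})\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
For the first assertion, it is enough to consider $\ga=\ga_{o\om}$. By (\ref{eq:radius}),
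the inversion $\ga(t)$ takes the sphere of radius $e^{t+u}$ about $o$ to the sphere of radius
$e^{t-u}$. Hence $\ga(t)\ga(t+u)\ga(t)=\ga(t-u)$, which says that $\ga(t)$ is the midpoint
of $\ga(t-u)$ and $\ga(t+u)$. Since midpoints in $Y$ are unique and $\ga$ is continuous and
injective, $\ga$ is a geodesic of constant positive speed.

Next, let $h_r$ be a homothety fixing $x$ with coefficient $1/r$. Then $h_ry\to x$
as $r\to\infty$. By (\ref{eq:conjugation}) and Proposition~\ref{pro:halfspace},
$\rho(\phi_{x,r},\phi_{y,r})=\rho(\phi_{x,1},\phi_{h_ry,1})\to0$.
\end{proof}

We rescale $\rho$ so that the axes have unit speed. By Lemma~\ref{lem:axes} and
transitivity of $G$ on $X$, the endpoint $\ga_{aa'}(+\infty)\in\di Y$ depends only on $a'$. We denote it by
$\iota(a')$. Thus $\ga_{aa'}$ runs from $\iota(a)$ to $\iota(a')$.

\begin{pro}\label{pro:rank_one}
The symmetric space $Y$ has rank one and noncompact type, and $\iota:X\to\di Y$
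is a bijection. The function $b(\phi_{x,r})=-\ln r$ is a Busemann function of $Y$
centered at $\iota(\om)$.
\end{pro}

\begin{proof}
In a Hadamard manifold, exactly one geodesic joins a given point to a given point at
infinity. Since the vertical axes cover $Y$, they are the only geodesics ending at $\iota(\om)$.
There is more than one of them, so $\dim Y\ge2$. If a vertical axis lay in a flat
plane, a parallel line in this plane would end at $\iota(\om)$. It would then be a vertical
axis at constant positive distance from the first one, contrary to Lemma~\ref{lem:axes}.
So $Y$ has rank one and noncompact type by (S2).

Since the curvature is negatively pinched, each point of $\di Y\sm\iota(\om)$ is joined to
$\iota(\om)$ by exactly one geodesic. In other words, it is the initial point $\iota(x)$ of exactly one
vertical axis. So $\iota$ is bijective. Finally, by Lemma~\ref{lem:axes},
$$\lim_{R\to\infty}\bigl(\rho(\phi_{x,r},\phi_{o,R})-\ln R\bigr)
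=\lim_{R\to\infty}\bigl(\rho(\phi_{x,r},\phi_{x,R})-\ln R\bigr)=-\ln r.\qedhere$$
\end{proof}

\section{The boundary at infinity}
\label{sect:boundary}

\subsection{The model space $\di\K{\rm H}^k$}

Let $b$ be a Busemann function of a rank one symmetric space of noncompact type with distance $\rho$.
The Gromov product of distinct boundary points $\xi,\eta$, both different from the center of $b$, is
$$(\xi|\eta)_b=\lim_{q\to\xi,\ q'\to\eta}\tfrac12\bigl(b(q)+b(q')-\rho(q,q')\bigr).$$
If the maximal sectional curvature is $-1$, then $d_b(\xi,\eta)=e^{-(\xi|\eta)_b}$ is a metric on the
boundary with the center of $b$ as remote point. Its class is the {\em canonical}
M\"obius structure, see \cite{FS}.

This metric has a classical description, see \cite{Pl} or \cite[Section~1]{PS}.
The punctured boundary of $\K\hyp^k$ is isometric to $\K^{k-1}\times\im\K$ with the
Kor\'anyi metric
\begin{equation}\label{eq:koranyi}
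d_b\bigl((v,z),(v',z')\bigr)^4=|v-v'|^4+|z-z'+B(v,v')|^2.
\end{equation}
Here $B$ is a multiple of the imaginary part of the Hermitian form of $\K^{k-1}$.
We only use that $B$ is $\R$-bilinear and skew-symmetric. It follows that for every point $(v_0,z_0)$
and every unit vector $u\in\K^{k-1}$ the curve
\begin{equation}\label{eq:lines}
l(t)=\bigl(v_0+tu,\ z_0+tB(v_0,u)\bigr)
\end{equation}
is a unit speed Ptolemy line.

\subsection{Isomorphism with the model space}

We return to the space $(Y,\rho)$ of inversions and the function $b$ of
Proposition~\ref{pro:rank_one}.

\begin{pro}\label{pro:distance}
For distinct $x,y\in X_\om$ we have $e^{-(\iota(x)|\iota(y))_b}=|xy|$.
\end{pro}

\begin{proof}
We parameterize the axis $\ga=\ga_{xy}$ using the metric $d'=|xy|\,d_y$.
By Proposition~\ref{pro:halfspace}, $\ga(t)=\phi_{c,r}$ for some $c=c(t)$, $r=r(t)$.
This inversion interchanges $x$ with $y$, and $\om$ with $c$. We apply (\ref{eq:radius})
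to it twice, first in the metric $d$ and then in the metric $d'$, where its center is $x$ and its radius is $e^t$:
$$|cx|\cdot|cy|=r^2,\qquad
e^{2t}=d'(x,\om)\,d'(x,c)=\frac{|cx|}{|cy|}.$$
Thus $|cx|=re^t$ and $|cy|=re^{-t}$. The triangle inequality for $x,y,c$ gives
$$2r\sinh|t|\le|xy|\le2r\cosh t.$$
Hence $r(t)e^{|t|}\to|xy|$ as $t\to\pm\infty$. Since $b(\ga(t))=-\ln r(t)$, we obtain
$$(\iota(x)|\iota(y))_b=\lim_{t\to\infty}\tfrac12\bigl(-\ln r(-t)-\ln r(t)-2t\bigr)
=-\ln|xy|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank_one}]
Let $-\kappa^2$, $\kappa>0$, be the maximal sectional curvature of $(Y,\rho)$.
Then $(Y,\kappa\rho)$ has maximal curvature $-1$ and Busemann function $\kappa b$.
By Proposition~\ref{pro:distance}, the bijection $\iota$ identifies its canonical boundary metric
with $d^\kappa$. Both $d$ and $d^\kappa$ are metrics containing a line, the first by (E) and the second by
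(\ref{eq:lines}). Take three points with mutual distances $1,1,2$ on each of these lines and apply the
triangle inequality for the other metric. We get $2^\kappa\le2$ and $2^{1/\kappa}\le2$, so
$\kappa=1$. Thus $\iota$ carries $d$ to $d_b$ and is a M\"obius equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the above, for every $\om\in X$ the space $X_\om$ is isometric to $\K^{k-1}\times\im\K$ with the metric
(\ref{eq:koranyi}), where $Y=\K\hyp^k$, $k\ge2$. Put
$$n=k\dim\K-1,\qquad p=\dim\K-1,\qquad \pi_\om(v,z)=v.$$
Then $0\le p<n$, the space $X$ is the one-point compactification $S^n$ of $X_\om\cong\R^n$, and $\pi_\om$
is a trivial fibration with fiber $\R^p$.

We check that the fibers are the common level sets of the Busemann functions of the
Ptolemy lines in $X_\om$; this is how they are defined in \cite[Section~5]{BS1}. If $x,x'$ lie in one
fiber and $y\to\om$, then $|xy|^4-|x'y|^4=O(|xy|^2)$ by (\ref{eq:koranyi}), so
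$|xy|-|x'y|\to0$. Hence every Busemann function is constant on each fiber. On the other hand,
for $x=(v,z)$ and the line (\ref{eq:lines}) we have
$$|x\,l(t)|^4=t^4-4t^3\langle v-v_0,u\rangle+O(t^2).$$
So the Busemann function of $l$ is $-\langle v-v_0,u\rangle$, and already the lines through one point
separate the fibers.

A M\"obius equivalence $g:X\to X'$ restricts to a homothety $X_\om\to X'_{g(\om)}$.
By the description just given, it takes fibers to fibers. This proves the invariance of the fibrations and of $p$.
Finally, $p=0$ means that $\K=\R$ and $k=n+1$, while $p=1$ means that $\K=\C$ and $n=2k-1$.
\end{proof}

\end{document}
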